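\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{On limit shadowing and the shadowing of chain components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that limit shadowing implies shadowing on the non-wandering set. We extend this conclusion to every locally initial set of chain components, and deduce that limit shadowing implies shadowing on a dense set of individual components. On these components we also obtain s-limit shadowing of all dense pseudo orbits, and we determine exactly which systems occur as such components. In contrast, we construct a one-dimensional system with the shadowing property in which no chain component has it. This answers a question of Moothathu in the negative.
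\end{abstract}

\maketitle

\section{Introduction}

Shadowing properties describe when an approximate orbit can be replaced by a true one \cite{P}. The standard property deals with uniformly small errors. The limit shadowing property of \cite{ENP} deals with errors that die out. Neither implies the other \cite{GOP,P}, and both follow from the s-limit shadowing property \cite{BGO}. We ask how much uniform shadowing is forced by limit shadowing alone.

We start with the terminology. All spaces are compact metric spaces, all metrics are written $d$, and all maps are continuous. Let $f\colon X\to X$. The {\em errors} of a sequence $(x_i)$ in $X$ are the numbers $d(f(x_i),x_{i+1})$. A sequence with all errors at most $\delta$ is a {\em $\delta$-pseudo orbit} if it is infinite, and a {\em $\delta$-chain} if it is finite with at least two terms. A {\em $\delta$-cycle} is a $\delta$-chain that ends where it starts. A point $y$ {\em $\epsilon$-shadows} $(x_i)$ if $d(f^i(y),x_i)\le\epsilon$ for all $i$. The {\em shadowing property} asks that to each $\epsilon>0$ correspond a $\delta>0$ for which all $\delta$-pseudo orbits are $\epsilon$-shadowed.

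Two sequences $(x_i)_{i\ge0}$ and $(y_i)_{i\ge0}$ are {\em asymptotic} if $d(x_i,y_i)\to0$. A {\em limit pseudo orbit} is a sequence whose errors tend to $0$, and a {\em limit shadowing point} for it is a point whose orbit is asymptotic to it. The {\em limit shadowing property} asks that such a point always exist. The {\em s-limit shadowing property} asks that to each $\epsilon>0$ correspond a $\delta>0$ such that every limit pseudo orbit with errors at most $\delta$ is $\epsilon$-shadowed by one of its limit shadowing points. We call a limit pseudo orbit {\em dense} if it accumulates at every point of $X$. For a chain transitive map, we speak of the {\em dense s-limit shadowing property} when the last requirement is met for all dense limit pseudo orbits.

Write $x\to y$ if there are $\delta$-chains from $x$ to $y$ for all $\delta>0$, and $x\to S$ if $x\to y$ for some $y\in S$. The map is {\em chain transitive} if $x\to y$ for all $x,y\in X$. The chain recurrent set $CR(f)=\{x\colon x\to x\}$ is partitioned into {\em chain components} by the relation ``$x\to y$ and $y\to x$''. Let $\mathcal C(f)$ be the space of chain components with the quotient topology, and let $\mathcal C_{\rm sp}(f)$ consist of those $C$ for which $f|_C$ has the shadowing property. The non-wandering set is denoted by $\Omega(f)$, and the set of minimal points by $M(f)$. Thus $\overline{M(f)}\subset\Omega(f)\subset CR(f)$.

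Kulczycki, Kwietniak and Oprocha \cite[Theorem 7.3]{KKO} showed that limit shadowing implies shadowing for chain transitive maps. Kawaguchi \cite[Theorem 1.1]{K1} extended this to arbitrary maps: limit shadowing implies that $CR(f)=\Omega(f)=\overline{M(f)}$ and that $f|_{\Omega(f)}$ has the shadowing property. There, a pseudo orbit in one component may be shadowed by a point of another component. Moothathu \cite[Section 7]{M} asked whether the shadowing property implies
\[
\mathcal C(f)=\overline{\mathcal C_{\rm sp}(f)}
\]
(we follow the formulation in \cite{K3}). Kawaguchi proved this equality for maps with shadowing and $\dim CR(f)=0$ in \cite{K2}, and for maps with s-limit shadowing in \cite{K3}.

Our main theorem strengthens the results of \cite{KKO}, \cite{K1} and \cite{K3} just quoted. Let $S$ be a non-empty closed union of chain components. We call $S$ {\em locally initial} if it has an open neighborhood $U$ such that
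\begin{equation}\label{li}
x\in U\cap CR(f)\ \text{ and }\ x\to S\quad\Longrightarrow\quad x\in S.
\end{equation}
For instance, $CR(f)$ and every isolated component are locally initial, and so is $\{x\in CR(f)\colon x\to C\}$ for each component $C$.

\begin{thm}
Suppose that $f\colon X\to X$ has the limit shadowing property, and let $S$ be a locally initial set.
\begin{itemize}
\item[(1)] $S=\overline{M(f|_S)}$, and $f|_S$ has the shadowing property.
\item[(2)] If $S$ is a single chain component, then $f|_S$ also has the dense s-limit shadowing property.
\end{itemize}
\end{thm}

The case $S=CR(f)$ of (1) is the theorem of \cite{K1}. Part (2) goes further already when $f$ is chain transitive: by Example 4.1, it is not a consequence of transitivity and shadowing. Since locally initial components are dense in $\mathcal C(f)$, we get the following.

\begin{cor}
If $f$ has the limit shadowing property, then the chain components having both the shadowing and the dense s-limit shadowing properties are dense in $\mathcal C(f)$. In particular, $\mathcal C(f)=\overline{\mathcal C_{\rm sp}(f)}$.
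\end{cor}

So the s-limit shadowing hypothesis of \cite{K3} can be weakened to one under which $f$ itself need not have the shadowing property.

The proof of Theorem 1.1 (2) passes through a condition on rates. We say that $g\colon Y\to Y$ has {\em property} (R) if there is one sequence of positive numbers $e_i\downarrow0$ such that every limit pseudo orbit of $g$ is asymptotic to a sequence $(y_i)_{i\ge0}$ with
\[
d(g(y_i),y_{i+1})\le e_i\quad\text{for all }i\ge0.
\]
By uniform continuity, this is a conjugacy invariant. It captures everything that limit shadowing imposes on a locally initial component.

\begin{thm}
For a chain transitive map $g\colon Y\to Y$, the conditions below are equivalent.
\begin{itemize}
\item[(1)] $g$ has property {\rm (R)}.
\item[(2)] $g$ is conjugate to $f|_{\Omega(f)}$ for some $f$ with the limit shadowing property.
\item[(3)] $g$ is conjugate to $f|_C$ for some $f$ with the limit shadowing property and some locally initial component $C$ of $f$.
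\end{itemize}
\end{thm}

In \cite[Remark 1.2]{K1}, it is left open whether limit shadowing always passes to the non-wandering set. Using Theorem 1.2, we show that this fails even when there is just one chain component.

\begin{cor}
There is a map $f$ with the limit shadowing property such that $f|_{\Omega(f)}$ is topologically mixing and does not have the limit shadowing property.
\end{cor}

\begin{rem}
\normalfont
For a surjective map, s-limit shadowing implies limit shadowing. Hence Corollary 1.2 shows that ``dense'' cannot be deleted from Theorem 1.1 (2). By Remark 3.1, ``locally initial'' cannot be deleted from Theorem 1.1 either.
\end{rem}

Our last theorem answers Moothathu's question in the negative, in the lowest dimension allowed by \cite{K2}.

\begin{thm}
There is a homeomorphism $g$ of a one-dimensional compact metric space $Y$ such that $CR(g)=Y$, $g$ has the shadowing property, and $\mathcal C_{\rm sp}(g)=\emptyset$.
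\end{thm}

\begin{rem}
\normalfont
Shadowing gives $CR(g)=\Omega(g)=\overline{M(g)}$ (see \cite{M}), so $g$ satisfies every conclusion of \cite[Theorem 1.1]{K1}. By Corollary 1.1, it is nevertheless not the non-wandering part of any map with the limit shadowing property.
\end{rem}

Section 2 contains the proofs of Theorem 1.1 and Corollary 1.1, and Section 3 those of Theorem 1.2 and Corollary 1.2. The construction behind Theorem 1.3 and Example 4.1 occupies Section 4.

\section{Proof of Theorem 1.1 and Corollary 1.1}

We freely use the following standard facts (see \cite{A} and \cite[Sections 1 and 2]{K3}).
\begin{itemize}
\item The relation $\to$ is closed and transitive, and $x\to y$ for all $y\in\omega(x)$.
\item If $p$ is an accumulation point of a backward orbit of $x$, then $p\in CR(f)$ and $p\to x$.
\item A chain component $C$ is closed, $f(C)=C$, and $f|_C$ is chain transitive.
\item Every neighborhood of $C$ contains a union of chain components that includes $C$ and is clopen in $CR(f)$.
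\end{itemize}
Chains are concatenated by identifying the last term of one with the first term of the next.

For a locally initial set $S$, put
\[
W(S)=\overline{\{y\in X\colon\omega(y)\subset S\}}.
\]
This is a compact $f$-invariant set containing $S$. Since $\to$ is closed, $w\to S$ for every $w\in W(S)$. To prove part (1), we apply the next lemma on $W(S)$ rather than on $X$.

\begin{lem}[{\cite[Lemma 2.1]{K1}}]
Let $h\colon W\to W$, and let $S\subset W$ be compact and invariant with $CR(h|_S)=S$. Assume that each limit pseudo orbit in $S$ has a limit shadowing point in $W$. Then for each $\epsilon>0$ there is $\delta>0$ such that each $\delta$-pseudo orbit in $S$ is $\epsilon$-shadowed by a point of $W$.
\end{lem}

The passage from cycles to minimal points below follows \cite{M} and \cite[Lemma 2.2]{K1}.

\begin{proof}[Proof of Theorem 1.1 (1)]
Let $U$ be as in \eqref{li}, and let $\epsilon>0$ be so small that $U$ contains the closed $\epsilon$-neighborhood of $S$. A limit shadowing point of a limit pseudo orbit in $S$ belongs to $W(S)$, and $CR(f|_S)=S$. So Lemma 2.1 applies to $f|_{W(S)}$ and provides $\delta>0$.

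Let $(x_i)_{i=0}^m$ be a $\delta$-cycle in $S$, and repeat it periodically. The points of $W(S)$ that $\epsilon$-shadow the resulting pseudo orbit form a non-empty compact $f^m$-invariant set. This set contains a point $z\in M(f^m)=M(f)$ (see \cite[Chapter V]{BC} for the equality). We have $z\in U\cap CR(f)$ and $z\to S$, so $z\in S$. Thus each $\delta$-cycle in $S$ is $\epsilon$-shadowed by a point of $M(f|_S)$. Every point of $S$ starts such a cycle and $\epsilon$ is arbitrary, so $S=\overline{M(f|_S)}$.

Next, let $a,b\in S$ with $d(f(a),b)\le\delta$. There is a $\delta$-chain in $S$ from $b$ to $a$: go inside the component of $b$ to a preimage of $b$, step to $f(a)$, and go inside the component of $a$ to $a$. Hence every $\delta$-chain in $S$ extends to a $\delta$-cycle in $S$, and is therefore $\epsilon$-shadowed by a point of $S$. By compactness, the same holds for $\delta$-pseudo orbits in $S$.
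\end{proof}

Part (2) needs three lemmas. The first rests on the fact that orbits converging to a locally initial component, once they stay near it, converge at a uniform speed. Its backward orbit argument is adapted from \cite[Claim 2]{K3}.

\begin{lem}
If $f$ has the limit shadowing property and $C$ is a locally initial component, then $f|_C$ has property {\rm (R)}.
\end{lem}

\begin{proof}
Take $U$ as in \eqref{li} and a closed neighborhood $N\subset U$ of $C$. The set
\[
V=\{y\in W(C)\colon f^i(y)\in N\text{ for all }i\ge0\}
\]
is compact and invariant, so $\Lambda=\bigcap_{i\ge0}f^i(V)$ satisfies $f(\Lambda)=\Lambda$. Each $x\in\Lambda$ has a backward orbit in $\Lambda$; let $p$ be an accumulation point of it. Then $p\in U\cap CR(f)$ and $p\to C$, so $p\in C$. From $p\to x$ and $x\to C$, we get $x\in C$. Therefore $\Lambda\subset C$, and by compactness
\[
r_i=\max_{y\in V}d(f^i(y),C)\downarrow0.
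\]
Put $\mu(r)=\max\{d(f(a),f(b))\colon d(a,b)\le r\}$ and
\[
e_i=\mu(r_{\lfloor i/2\rfloor})+r_{\lfloor i/2\rfloor}+2^{-i}.
\]

Let $y\in X$ be a limit shadowing point of a limit pseudo orbit in $C$. Then $f^n(y)\in V$ for some $n$. For $i\ge2n$, let $y_i$ be a point of $C$ nearest to $f^i(y)$. We have $d(y_i,f^i(y))\le r_{i-n}\le r_{\lfloor i/2\rfloor}$, and hence $d(f(y_i),y_{i+1})\le e_i$. For $i<2n$, choose $y_i\in C$ backwards with $f(y_i)=y_{i+1}$. The sequence $(y_i)_{i\ge0}$ is as required.
\end{proof}

We now turn (R) into a statement about finite chains. A coarse chain can be traced by an arbitrarily fine one that later merges with a suitable continuation of it.

\begin{lem}
Let $g\colon Y\to Y$ be chain transitive with property {\rm (R)}. For each $\epsilon>0$ there is $\delta>0$ with the following property.
\begin{itemize}
\item[$(\ast)$] For every $\delta$-chain $(x_i)_{i=0}^k$ and every $\eta>0$, there are $n>k$ and $\eta$-chains $(x_i)_{i=k}^n$ and $(y_i)_{i=0}^n$ such that $y_n=x_n$ and $d(x_i,y_i)\le\epsilon$ for $0\le i\le n$.
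\end{itemize}
In particular, $g$ has the shadowing property.
\end{lem}

\begin{proof}
Suppose that no $\delta$ works for some $\epsilon$. If the conclusion of $(\ast)$ fails for a chain and some $\eta$, it fails for all smaller $\eta$. Starting with $\delta_1=1$, we can thus choose recursively a $\delta_j$-chain $\alpha_j$ and $0<\delta_{j+1}\le\delta_j/2$ such that the conclusion fails for $\alpha_j$ and $\eta=\delta_{j+1}$. By chain transitivity, form
\[
(x_i)_{i\ge0}=\beta_1\alpha_1\beta_2\alpha_2\cdots,
\]
where $\beta_j$ is a $\delta_j$-chain. Make $\beta_j$ so long that the index $t_j$ at which $\alpha_j$ starts satisfies $e_{t_j}\le\delta_{j+1}/2$. The result is a limit pseudo orbit, and all its errors after the end of $\alpha_j$ are at most $\delta_{j+1}$.

Let $(y_i)_{i\ge0}$ be given by (R). Choose $j$ with $d(x_i,y_i)\le\epsilon$ for all $i\ge t_j$, and then $n$ beyond the end of $\alpha_j$ with $d(x_n,y_n)\le\delta_{j+1}/2$. Then $(y_{t_j},\dots,y_{n-1},x_n)$ is a $\delta_{j+1}$-chain within $\epsilon$ of $(x_{t_j},\dots,x_n)$. This contradicts the choice of $\alpha_j$ and $\delta_{j+1}$.

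For the last assertion, let $\eta\to0$ in $(\ast)$. An accumulation point of the points $y_0$ then $\epsilon$-shadows the given $\delta$-chain, and compactness extends this to $\delta$-pseudo orbits.
\end{proof}

The continuation in $(\ast)$ depends on the given chain, and a prescribed pseudo orbit need not follow it. To overcome this, we sort chains into finitely many types and build one continuation that serves all types in turn, much as one builds a synchronizing word for a finite automaton. A dense limit pseudo orbit has to follow this continuation at some time.

\begin{lem}
Let $g$, $\epsilon$ and $\delta$ be as in Lemma 2.3, and let $(x_i)_{i\ge0}$ be a dense limit pseudo orbit with errors at most $\delta$. For every $\eta>0$, there is an $\eta$-pseudo orbit $(x'_i)_{i\ge0}$ such that $d(x_i,x'_i)\le2\epsilon$ for all $i$, and $x'_i=x_i$ for all large $i$.
\end{lem}

\begin{proof}
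Put $\kappa=\min\{\epsilon,\delta,\eta\}/3$, and take $0<\theta\le\kappa$ such that all $\theta$-chains are $\kappa$-shadowed. Fix $p\in Y$ and a finite partition $\mathcal P$ of $Y$ into sets of diameter at most $\kappa$. For a $\delta$-chain $(a_i)_{i=0}^k$ with $a_k=p$, define its {\em type} as the set of all $P\in\mathcal P$ for which there is a $\theta$-chain $(y_i)_{i=0}^k$ with $y_k\in P$ and $d(a_i,y_i)\le\epsilon$ for all $i$. Let $\alpha_1,\dots,\alpha_m$ be $\delta$-chains ending at $p$ that represent all the types which occur.

We construct integers $0=L_0<L_1<\dots<L_m$ and a $\theta$-chain $(p_i)_{i=0}^{L_m}$ with $p_0=p$. At step $j$, apply $(\ast)$, with $\theta$ in place of $\eta$, to the $\delta$-chain $\alpha_j(p_0,\dots,p_{L_{j-1}})$. This gives the continuation $(p_{L_{j-1}},\dots,p_{L_j})$, and a $\theta$-chain that stays within $\epsilon$ of $\alpha_j(p_0,\dots,p_{L_j})$ and ends at $p_{L_j}$. Call the last $L_j+1$ terms of the latter chain $q^j_0,\dots,q^j_{L_j}$. Then
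\[
q^j_{L_j}=p_{L_j},\qquad d(q^j_i,p_i)\le\epsilon\quad(0\le i\le L_j),
\]
and the element $P_j$ of $\mathcal P$ containing $q^j_0$ belongs to the type of $\alpha_j$.

Let $q$ be a point that $\kappa$-shadows $(p_i)_{i=0}^{L_m}$. The sequence $(x_i)$ accumulates at $q$, and its errors tend to $0$. So there is $t\ge1$ such that $d(g(x_i),x_{i+1})\le\kappa$ for $i\ge t-1$, and $d(x_{t+i},g^i(q))\le\kappa$ for $0\le i\le L_m$. Consequently,
\[
d(x_{t+i},p_i)\le2\kappa\quad(0\le i\le L_m).
\]
Since $d(g(x_{t-1}),p)\le3\kappa\le\delta$, the sequence $(x_0,\dots,x_{t-1},p)$ is a $\delta$-chain. It has the type of some $\alpha_j$. Hence there is a $\theta$-chain $(y_i)_{i=0}^t$ within $\epsilon$ of it with $y_t\in P_j$. Define
\[
(x'_i)_{i\ge0}=(y_0,\dots,y_{t-1},\;q^j_0,\dots,q^j_{L_j-1},\;x_{t+L_j},x_{t+L_j+1},\dots).
\]
The errors at the two junctions are at most $\theta+\kappa$ and $\theta+2\kappa$, and all other errors are at most $\kappa$. So this is an $\eta$-pseudo orbit. Finally, $d(x_i,x'_i)\le\epsilon+2\kappa\le2\epsilon$ for all $i$.
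\end{proof}

\begin{proof}[Proof of Theorem 1.1 (2)]
By Lemma 2.2, Lemmas 2.3 and 2.4 apply to $g=f|_S$. Given $\epsilon>0$, let $0<\delta_n\le1/n$ correspond to $2^{-n-1}\epsilon$ in Lemma 2.3, for $n\ge1$. Let $\gamma_1$ be a dense limit pseudo orbit of $g$ with errors at most $\delta_1$.

Changing finitely many terms of a dense limit pseudo orbit gives another one. So we can apply Lemma 2.4 repeatedly to obtain $\delta_n$-pseudo orbits $\gamma_n$, each eventually equal to $\gamma_1$, with $\gamma_{n+1}$ at uniform distance at most $2^{-n}\epsilon$ from $\gamma_n$. They converge uniformly to a sequence $\gamma$ in $S$ at uniform distance at most $\epsilon$ from $\gamma_1$. As $\delta_n\to0$, $\gamma$ is an orbit. As a uniform limit of sequences eventually equal to $\gamma_1$, it is asymptotic to $\gamma_1$.
\end{proof}

The density of locally initial components is contained in \cite[Claim 1]{K3}. We include a short argument for it.

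\begin{proof}[Proof of Corollary 1.1]
By Theorem 1.1, it is enough to find a locally initial component in each non-empty union of components $D$ that is clopen in $CR(f)$. For $x\in D$, the set $Q(x)=\{y\in D\colon y\to x\}$ is compact and contains $x$, and $y\in Q(x)$ implies $Q(y)\subset Q(x)$. A totally ordered family of these sets has a common point $y$, and $Q(y)$ is a lower bound for it. By Zorn's lemma, some $Q(x)$ is minimal.

For $y\in Q(x)$ we then have $x\in Q(x)=Q(y)$, so $x\to y$. Thus $Q(x)$ is the component of $x$. It satisfies \eqref{li} for any open $U$ with $U\cap CR(f)=D$.
\end{proof}

\section{Proof of Theorem 1.2 and Corollary 1.2}

To realize a system with property (R), we attach its pseudo orbits with errors at most $e_i$ to it as wandering orbits. From now on, $\sigma$ denotes the left shift.

\begin{proof}[Proof of Theorem 1.2]
$(2)\Rightarrow(3)$: By Theorem 1.1, $\Omega(f)=CR(f)$. This set is chain transitive, so it is a locally initial component.

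$(3)\Rightarrow(1)$: This is Lemma 2.2.

$(1)\Rightarrow(2)$: Let $\{0,1,\dots,\infty\}$ be the one-point compactification of $\mathbb N_0=\{0,1,\dots\}$, and put $e_\infty=0$ and $\infty+i=\infty$. Define
\[
X=\{(n,y)\in\{0,1,\dots,\infty\}\times Y^{\mathbb N_0}\colon d(g(y_i),y_{i+1})\le e_{n+i}\text{ for all }i\}
\]
and $f(n,y)=(n+1,\sigma y)$. Then $X$ is compact and $f(X)\subset X$. The map $\iota(x)=(\infty,(g^i(x))_{i\ge0})$ conjugates $g$ to the restriction of $f$ to $X_\infty=\{(n,y)\in X\colon n=\infty\}$. Since $CR(f)\subset\bigcap_kf^k(X)\subset X_\infty$ and $g$ is chain transitive, $CR(f)=X_\infty$.

The distance from a limit pseudo orbit to the chain recurrent set tends to $0$ \cite[Lemma 3.3]{K1}. So any limit pseudo orbit of $f$ is asymptotic to $(\iota(x_i))_{i\ge0}$ for some limit pseudo orbit $(x_i)$ of $g$. Let $y=(y_i)$ be given by (R) for $(x_i)$. Then $(0,y)\in X$ and $f^i(0,y)=(i,(y_{i+j})_{j\ge0})$. For each fixed $j$, we have $d(y_{i+j},g^j(x_i))\to0$ as $i\to\infty$. Hence $(0,y)$ is a limit shadowing point. Thus $f$ has the limit shadowing property, and $\Omega(f)=CR(f)=X_\infty$ by Theorem 1.1.
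\end{proof}

For Corollary 1.2 we use subshifts of finite type shrinking to one that is not of finite type, a device familiar from the examples in \cite{GOP,K2}. We add a counter that lets a true orbit move through arbitrarily many of these subshifts in succession, but not through infinitely many.

\begin{proof}[Proof of Corollary 1.2]
By Theorem 1.2, it suffices to find a mixing map $g$ with (R) and without the limit shadowing property.

{\em The system.} Let $\overline{\mathbb N}=\{1,2,\dots,\infty\}$, and consider the compact alphabet
\[
A=\{\star\}\sqcup\{(l,c,m)\in\overline{\mathbb N}\times\overline{\mathbb N}\times\{0,1\}\colon l\le c\}.
\]
Give $A$ a metric bounded by $1$, and $A^{\mathbb N_0}$ the metric $\sup_j2^{-j}d(a_j,b_j)$. In a finite or infinite word $a$, write $a_i=(l_i,c_i,m_i)$ when $a_i\ne\star$. A {\em run} is a maximal interval of indices without $\star$. An index $i$ in a run is a {\em mark} if $m_i=1$, and a {\em rise} if $i+1$ is in the same run and $l_i<l_{i+1}$. The word is {\em legal} if, for all $i<j$ in the same run,
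\begin{itemize}
\item[(a)] $c_i=c_j$ and $l_i\le l_j$,
\item[(b)] $j-i\ge c_i$ whenever $i$ and $j$ are rises,
\item[(c)] $j-i\ge l_i$ whenever $i$ and $j$ are marks.
\end{itemize}
Each violation is an open condition, so the legal sequences form a compact invariant set $Y\subset A^{\mathbb N_0}$. Put $g=\sigma|_Y$. Joining legal words by any positive number of $\star$'s gives a legal word, so $g$ is surjective and mixing.

Let $\tau_N\colon A\to A$ fix $\star$ and replace $l,c$ by $\min\{l,N\},\min\{c,N\}$. It is locally constant, it preserves legality when applied letterwise, and it tends uniformly to the identity as $N\to\infty$. A word over $\tau_N(A)$ is legal as soon as its subwords of length at most $N+1$ are. It follows that $a\in A^{\mathbb N_0}$ satisfies $d(\sigma^ia,Y)\to0$ if and only if
\begin{equation}\label{al}
\text{for every $N$, some tail of $\tau_N(a)$ is legal.}
\end{equation}
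A limit pseudo orbit of $g$ is asymptotic to $(\sigma^ia)_{i\ge0}$, where $a$ is its sequence of zeroth letters, and this $a$ satisfies \eqref{al}. Conversely, if $a$ satisfies \eqref{al}, then $(\sigma^ia)_{i\ge0}$ is asymptotic to a limit pseudo orbit of $g$.

{\em Failure of limit shadowing.} Let $a_i=(\infty,\infty,m_i)$, with marks exactly at the squares. Then \eqref{al} holds. A legal sequence asymptotic to $a$ would have an infinite run with infinitely many marks and with $l_i\to\infty$. On this run $c_i=\infty$, so by (b) there is at most one rise. Hence $l_i=\infty$ for large $i$, which contradicts (c).

{\em Property} (R). Let $a$ satisfy \eqref{al}. We claim that $a$ is asymptotic to some $a'\in A^{\mathbb N_0}$ such that $a'_i\cdots a'_{2i}$ is legal for all large $i$.

Suppose first that $\star$ occurs infinitely often. For each $N$, all but finitely many runs become legal under $\tau_N$. Apply $\tau_{N_k}$ to the $k$th run, with $N_k\to\infty$ slowly enough. The resulting $a'$ is asymptotic to $a$ and has a legal tail.

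Suppose next that $\star$ occurs finitely often. By \eqref{al} and (a), the sequences $\min\{l_i,N\}$ and $\min\{c_i,N\}$ are eventually constant for each $N$. So $l_i\to l$ and $c_i\to c$ for some $l\le c$. If $l<\infty$, put $a'_i=(l,c,m_i)$ for large $i$. This has a legal tail, by \eqref{al} with $N=l$. If $l=\infty$, then \eqref{al} gives indices $t_k$ beyond the last $\star$ such that $t_{k+1}>2t_k$ and any two marks after $t_k$ are at least $k$ apart. Put $a'_i=(k,\infty,m_i)$ for $t_k<i\le t_{k+1}$. Then (a) and (c) hold after $t_1$. For $i>t_1$ the interval $[i,2i]$ contains at most one rise, so (b) holds there. The claim follows.

For large $i$, let $y_i=a'_i\cdots a'_{2i}\star\star\cdots\in Y$. Define the remaining $y_i$ by taking preimages. Then $(y_i)$ is asymptotic to $(\sigma^ia)$, and $d(g(y_i),y_{i+1})\le2^{-i}$ for all $i$. So (R) holds with $e_i=2^{-i}$.
\end{proof}

\begin{rem}
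\normalfont
Delete $\star$, the counter $c$ and rule (b). What remains is the shift on sequences $(l_i,m_i)_{i\ge0}$ with $l_i$ non-decreasing and with rule (c). The last case above now produces a sequence $a'$ with a legal tail, and filling the initial segment with $(1,0)$ makes it legal. So this system has the limit shadowing property.

Sufficiently fine chains cannot decrease $\min\{l_0,N\}$. Hence the sequences with $l_i\equiv\infty$, which form a chain transitive set, are a chain component. They carry at most one mark, while $\delta$-pseudo orbits among them can produce infinitely many. This component therefore does not have the shadowing property.
\end{rem}

\section{Examples: complements to Theorem 1.1}

Both examples of this section come from one set-valued function. Let $p_1<p_2<\cdots$ be the primes, identify $\mathbb Z/p_n\mathbb Z$ with $\{0,\dots,p_n-1\}$, and put $G=\prod_{n\ge1}\mathbb Z/p_n\mathbb Z$. Set $d(u,u')=2^{-n}$ when $u$ and $u'$ first differ at the $n$th coordinate. Write $u\equiv_nu'$ if their first $n$ coordinates agree. Let $v_n\in G$ have $1$ at the $n$th coordinate and $0$ elsewhere. Define $\Phi(0)=[0,1]$, and
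\[
\Phi(u)=\{j/p_n\colon j=0,1,\dots,u_n\}
\]
if $u_n$ is the first non-zero coordinate of $u$. Every $\Phi(u)$ contains $0$. The graph of $\Phi$ is closed, because $\Phi$ is locally constant away from $0$.

Although $\Phi$ is discontinuous at $0$, one small translation compensates for the discontinuity at all points simultaneously.

\begin{lem}
If $u\equiv_nu'$, then every point of $\Phi(u)$ lies within $1/p_n$ of $\Phi(u'-v_n)$.
\end{lem}

\begin{proof}
If one of $u_1,\dots,u_{n-1}$ is non-zero, the two sets coincide. Assume that these coordinates vanish. If $u_n=0$, then $\Phi(u'-v_n)=\{0,1/p_n,\dots,(p_n-1)/p_n\}$, which is $1/p_n$-dense in $[0,1]$. If $u_n=1$, then $\Phi(u)=\{0,1/p_n\}$ and $0\in\Phi(u'-v_n)$. If $u_n\ge2$, then $\Phi(u'-v_n)$ is $\Phi(u)$ with its largest element removed.
\end{proof}

Give $[0,1]^{\mathbb Z}$ the metric $\sup_t2^{-|t|}|z_t-z'_t|$. If $(z^i)_{i\in\mathbb Z}$ is a $\delta$-pseudo orbit of $\sigma$, then $|z^i_{t+1}-z^{i+1}_t|\le2^{|t|}\delta$, and telescoping yields $|z^i_t-z^{i+t}_0|\le2^{|t|+1}\delta$. In other words,
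\begin{equation}\label{sh}
(z^i)_{i\in\mathbb Z}\text{ is $2\delta$-shadowed by the point }(z^t_0)_{t\in\mathbb Z}.
\end{equation}
Products carry the maximum metric. For a homeomorphism $T$ of a zero-dimensional space $B$ and a map $\varphi\colon B\to G$, define
\[
Y=\{(b,z)\in B\times[0,1]^{\mathbb Z}\colon z_t\in\Phi(\varphi(T^tb))\text{ for all }t\in\mathbb Z\}
\]
and $g(b,z)=(Tb,\sigma z)$. Then $Y$ is compact and $g$ is a homeomorphism of $Y$.

\begin{lem}
The system $(Y,g)$ has the following properties.
\begin{itemize}
\item[(1)] If $B'\subset B$ is closed, $T(B')=B'$, and $T|_{B'}$ is chain transitive, then $g$ is chain transitive on $Y'=\{(b,z)\in Y\colon b\in B'\}$.
\item[(2)] Suppose that for each $\epsilon>0$ there are $n$ with $1/p_n\le\epsilon$ and $\delta>0$ such that every $\delta$-pseudo orbit $(b_i)_{i\in\mathbb Z}$ of $T$ is $\epsilon$-shadowed by a point $b$ with $\varphi(T^ib)+v_n\equiv_n\varphi(b_i)$ for all $i$. Then $g$ has the shadowing property.
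\item[(3)] Suppose that $\varphi^{-1}(0)\ne\emptyset$, and that for each $b$ there is at most one $t$ with $\varphi(T^tb)=0$. Then $\dim Y=1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The points with finitely supported $z$ are dense in $Y'$. Their orbits approach the chain transitive set $B'\times\{0\}$ in both time directions. So any two of them are related by $\to$ in $Y'$, and this relation is closed.

(2) We may take $\delta\le\epsilon$. Extend a given $\delta$-pseudo orbit of $g$ backwards by a true orbit, to get $(b_i,z^i)_{i\in\mathbb Z}$, and take $b$ as in the hypothesis. Since $z^i_0\in\Phi(\varphi(b_i))$, Lemma 4.1 gives $z_i\in\Phi(\varphi(T^ib))$ with $|z_i-z^i_0|\le\epsilon$. Then $(b,z)\in Y$, and by \eqref{sh} it $3\epsilon$-shadows the pseudo orbit.

(3) Each fiber of the projection $Y\to B$ is a countable product of finite sets and at most one interval, so it has dimension at most $1$. By Hurewicz's theorem \cite[Theorem VI 7]{HW}, a map of compact metric spaces whose fibers have dimension at most $k$ lowers dimension by at most $k$. Hence $\dim Y\le1$. Equality holds because some fiber contains an arc.
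\end{proof}

Below, $\zeta\in[0,1]^{\mathbb Z}$ is the point with $\zeta_0=1$ and $\zeta_t=0$ for $t\ne0$.

\begin{proof}[Proof of Theorem 1.3]
Let $\Sigma=\{0,1\}^{\mathbb Z}\subset[0,1]^{\mathbb Z}$ and
\[
K=\{\theta\in G\colon\theta_n=0\text{ for all odd }n\}.
\]
Both $\Sigma$ and $G$ are Cantor spaces, so there is a homeomorphism $\pi\colon\Sigma\to G$. The subgroup $K$ has uncountably many cosets, while $\Sigma$ has countably many periodic points. After composing $\pi$ with a translation, we may therefore assume that no periodic point is mapped into $K$. Apply the construction to
\[
B=K\times\Sigma,\qquad T(\theta,x)=(\theta,\sigma x),\qquad\varphi(\theta,x)=\pi(x)-\theta.
\]

{\em Dimension.} If $\pi(\sigma^sx)=\pi(\sigma^tx)=\theta\in K$ with $s\ne t$, then $\sigma^sx$ is a periodic point mapped into $K$, which is impossible. So $\dim Y=1$ by Lemma 4.2 (3).

{\em Chain components.} For $\theta\in K$, let $Y_\theta$ be the part of $Y$ over $\{\theta\}\times\Sigma$. It is chain transitive by Lemma 4.2 (1). A $\delta$-chain with $\delta<2^{-n}$ does not change the first $n$ coordinates of $\theta$. Hence $CR(g)=Y$, and the chain components are exactly the sets $Y_\theta$.

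{\em Shadowing on $Y$.} Given $\epsilon>0$, take an even $n$ with $1/p_n\le\epsilon$ and $2^{-n}\le\epsilon$. Choose $0<\delta<2^{-n-1}$ such that $d(x,x')\le2\delta$ implies $\pi(x)\equiv_n\pi(x')$. Let $(\theta^i,x^i)_{i\in\mathbb Z}$ be a $\delta$-pseudo orbit of $T$. Then $\theta^i\equiv_n\theta^0$ for all $i$, and by \eqref{sh} some $x\in\Sigma$ $2\delta$-shadows $(x^i)$. As $n$ is even, $b=(\theta^0+v_n,x)$ belongs to $B$. It $\epsilon$-shadows the pseudo orbit, and
\[
\varphi(T^ib)+v_n=\pi(\sigma^ix)-\theta^0\equiv_n\pi(x^i)-\theta^i=\varphi(\theta^i,x^i).
\]
By Lemma 4.2 (2), $g$ has the shadowing property.

{\em No shadowing on $Y_\theta$.} Suppose that $g|_{Y_\theta}$ has the shadowing property. By compactness, there is $\delta>0$ such that every $\delta$-pseudo orbit in $Y_\theta$ indexed by $\mathbb Z$ is $1/3$-shadowed in $Y_\theta$. Put $x^*=\pi^{-1}(\theta)$. Since $\Phi(0)=[0,1]$, the point $(\theta,x^*,\zeta)$ lies in $Y_\theta$.

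Take $L$ with $2^{-L}\le\delta$. Then take $n$ so large that $x=\pi^{-1}(\theta+v_n)$ agrees with $x^*$ on $[-2L-1,2L+1]$. The sequence
\[
a_i=\begin{cases}(\theta,\sigma^ix^*,\sigma^i\zeta)&\text{if }|i|\le L,\\(\theta,\sigma^ix,0)&\text{if }|i|>L\end{cases}
\]
is a $\delta$-pseudo orbit in $Y_\theta$. Let $(\theta,x',z)\in Y_\theta$ be a point that $1/3$-shadows it. Comparing the zeroth symbols of the $\Sigma$-coordinates at each time gives $x'=x$. Therefore $z_0\in\Phi(v_n)=\{0,1/p_n\}$, so $z_0\le1/2$. But shadowing at time $0$ requires $|z_0-1|\le1/3$, a contradiction.
\end{proof}

A transitive map with shadowing but without limit shadowing is given in \cite{GOP}. In the next example the failure occurs for a dense limit pseudo orbit. This shows that Theorem 1.1 (2) says strictly more than shadowing.

\begin{ex}
\normalfont
Apply the construction to $B=G$, $T(u)=u+(1,1,\dots)$ and $\varphi={\rm id}$. The isometry $T$ is minimal by the Chinese remainder theorem, so $g$ is chain transitive by Lemma 4.2 (1). If $\delta<2^{-n}$ and $(b_i)_{i\in\mathbb Z}$ is a $\delta$-pseudo orbit of $T$, then $b_i\equiv_nT^ib_0$ for all $i$. Thus Lemma 4.2 (2) applies with $n$ large and $b=b_0-v_n$, and $g$ has the shadowing property.

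Choose points $(u^k,z^k)\in Y$, $k\ge1$, with $z^k$ finitely supported, such that the terms with odd $k$ accumulate at every point of $Y$, and $(u^k,z^k)=(0,\zeta)$ for even $k$. Take $L_k\ge k$ such that $z^k_t=0$ for $|t|>L_k-k$. By minimality, we can choose times $t_k$ with $T^{t_k}(0)\equiv_ku^k+v_k$, increasing so fast that the intervals $I_k=[t_k-L_k,t_k+L_k]$ lie in $\mathbb N_0$ and are separated by gaps. Put
\[
a_i=\begin{cases}g^{i-t_k}(u^k,z^k)&\text{if }i\in I_k,\\(T^i(0),0)&\text{if }i\notin\bigcup_kI_k.\end{cases}
\]
Errors occur only at the ends of the intervals $I_k$, where they are at most $2^{-k}$. So $(a_i)_{i\ge0}$ is a dense limit pseudo orbit.

Suppose that $(b,z)$ is a limit shadowing point for it. Then $d(b,0)=d(T^i(b),T^i(0))\to0$, so $b=0$. For even $k$, it follows that $z_{t_k}\in\Phi(T^{t_k}(0))=\{0,1/p_k\}$. On the other hand, $a_{t_k}=(0,\zeta)$ forces $z_{t_k}\to1$ along even $k$, a contradiction.

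Since $g$ is a homeomorphism, no tail of $(a_i)$ has a limit shadowing point either. These tails are dense and have arbitrarily small errors, so $g$ does not have the dense s-limit shadowing property.
\end{ex}

\end{document}
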